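\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\bal}{^{\mathrm b}}
\newcommand{\gJ}{\mathscr J}
\newcommand{\E}{\mathbb E}
\newcommand{\sq}{\square}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\case}[1]{\smallskip\noindent{\bf Case #1.}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
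\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Ideals of diagram monoids over arbitrary categories of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolinka, East and Gray calculated the ranks of the ideals of the partial Brauer and Motzkin monoids, and of their idempotent-generated subsemigroups. We extend their results to the endomorphism monoids of all categories of partitions, of which there are uncountably many. We give a formula for the rank of an arbitrary finite regular $*$-semigroup, and deduce that rank and idempotent rank are equal whenever such a semigroup is idempotent-generated. For the ideals lying below a Temperley--Lieb generator, the formulae of Dolinka, East and Gray count maximal projections. We prove that this count gives the rank of all such ideals for exactly eighteen categories. In sixteen of them the ideals are idempotent-generated, the exceptions being the two Motzkin categories. We also classify and count the generating sets of minimum size.

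\smallskip
{\it Keywords}: Diagram monoids, categories of partitions, regular $*$-semigroups, ideals, idempotents, rank, idempotent rank.

MSC: 20M20; 20M17, 20M05, 05A18.
\end{abstract}

\section{Introduction}

Diagram monoids underlie the Brauer, Temperley--Lieb and partition algebras, and are among the best understood regular $*$-semigroups. The six classical families are the partition, planar partition, Brauer, Jones, partial Brauer and Motzkin monoids. Each consists of the endomorphism monoids $\C_n$ of a \emph{category of partitions} $\C$, in the sense of Banica and Speicher \cite{BS}. There are uncountably many such categories, and their classification was completed by Raum and Weber \cite{RW} in connection with compact quantum groups. This article determines how far the known results on generating the ideals of the classical monoids extend to all of them.

The subject goes back to work of Howie \cite{Howie} and Howie and McFadden \cite{HM} on transformation semigroups. East and Gray \cite{EG} proved that each proper ideal of a partition, Brauer or Jones monoid is generated by the idempotents of its top $\gJ$-class. They showed that its \emph{rank} (least size of a generating set) equals its \emph{idempotent rank} (least size of a generating set of idempotents). Dolinka, East and Gray \cite{DEG} treated the partial Brauer monoid $\PB_n$ and the Motzkin monoid $\M_n$, where one $\gJ$-class no longer suffices. For the ideals $I_r$ of diagrams with at most $r$ transversals, $1\le r\le n-2$, they obtained
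\[
\rank(I_r(\PB_n))=\binom n{r-1}(n-r)!!+\binom nr a(n-r),\qquad \rank(I_r(\M_n))=m(n,r)+m'(n,r-1).
\]
Here $a(j)$ counts involutions, $j!!=0$ for even $j$, and $m,m'$ are the Motzkin and Riordan triangles. They found the same values for the idempotent-generated subsemigroups $\E(I_r)$, although $\E(I_r)\ne I_r$ for about half of the Motzkin ideals.

Both formulae count the maximal projections of the ideal. Write $\mu(I)$ for this number, and $K_n$ for the ideal of $\C_n$ consisting of the diagrams that factor through $n-2$ points (so $K_n=I_{n-2}$ in the classical families). The results just quoted then say that, in the classical families,
\begin{equation}\label{eq:main}
\rank(I)=\rank(\E(I))=\idrank(\E(I))=\mu(I)\qquad\text{for all $n\ge2$ and all ideals $I\sub K_n$.}
\end{equation}
This statement makes sense in every category of partitions. In general the ideals do not form a chain, and \eqref{eq:main} concerns all of them.

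The closest general tool is the formula of Gray and Ru\v skuc \cite{GR} for the rank of a finite completely $0$-simple semigroup; see also \cite{Gray}. It handles a maximal $\gJ$-class, but does not account for the action of higher classes on a lower one. We add this action, keeping their device of minimising over conjugates of subgroups.

Section \ref{sec:prelim} contains the background and a calculus of marked words. In Section \ref{sec:rank} we find the rank of every finite regular $*$-semigroup (Theorem \ref{thm:rank}), and hence of every ideal of every $\C_n$. It follows that the middle equality in \eqref{eq:main} needs no hypothesis (Corollary \ref{cor:idrank}). In Section \ref{sec:tame} we prove \eqref{eq:main} for eighteen categories, which we call \emph{tame} (Theorem \ref{thm:tame}). They give the six classical families and eight more, including walled Brauer monoids and monoids of partitions with even blocks. We also describe all generating sets of minimum size (Corollary \ref{cor:count} and Remark \ref{rem:Motzkin}), a question not treated in \cite{DEG} for the ideals $I_r$. Section \ref{sec:wild} proves the converse and completes the main result (Theorem \ref{thm:main}): \emph{in every other category, both $\rank(I)=\mu(I)$ and $\rank(\E(I))=\mu(I)$ fail for suitable ideals $I\sub K_n$, and some $K_n$ is not idempotent-generated}. Section \ref{sec:values} gives some explicit values. For the non-tame categories, and for ideals not contained in $K_n$, the rank is expressed by Theorem \ref{thm:rank} in terms of finite groups and digraphs; we do not claim closed forms there.

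\section{Preliminaries}\label{sec:prelim}

We assume familiarity with Green's relations, and with the stability of finite semigroups. Ideals are non-empty.

\subsection{Regular $*$-semigroups}

Let $S$ be a finite \emph{regular $*$-semigroup} \cite{NS}, so that $x^{**}=x$, $(xy)^*=y^*x^*$ and $xx^*x=x$. A \emph{projection} is an element $p=p^2=p^*$, and $P(X)$ denotes the set of projections in $X\sub S$. The unique projections in the $\mathscr R$- and $\mathscr L$-class of $x$ are $xx^*$ and $x^*x$. The idempotents are the products of two projections, so $\E(S)=\la P(S)\ra$; see \cite[Proposition 2.1]{DEG}. Both $\E(S)$ and the ideals of $S$ are regular $*$-semigroups, and an ideal inherits its $\gJ$-classes and their order from $S$.

Projections are ordered by $p\le q\Leftrightarrow qp=p$. If $p<q$, then $q$ lies in a strictly higher $\gJ$-class. Let $\mu(S)$ be the number of maximal projections. If $p=s_1\cdots s_k$, then $p\le s_1s_1^*$ and $p\le s_k^*s_k$. So for any generating set $A$ of $S$,
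\begin{equation}\label{eq:max}
\text{every maximal projection has the forms $aa^*$ and $b^*b$, with $a,b\in A$.}
\end{equation}
In particular, $\rank(S)\ge\mu(S)$.

As in \cite{EA}, we view a $\gJ$-class $J$ as a connected groupoid with object set $P(J)$. An element $x$ is an arrow from $xx^*$ to $x^*x$, with inverse $x^*$, and composition is multiplication. Distinct $p,q\in P(J)$ are \emph{friends} if $pq\in J$.

\begin{lemma}\label{lem:path}
Let $x=s_1\cdots s_k\in J$. Put $p_0=xx^*$ and $p_i=s_i^*p_{i-1}s_i$. Then $p_{i-1}s_i$ is an arrow of $J$ from $p_{i-1}$ to $p_i$, and $x$ is the composite of these arrows. Moreover:
\begin{itemize}
\item[(i)] $p_i\le s_i^*s_i$;
\item[(ii)] if $s_i\in J$, then $p_i=s_i^*s_i$, and $p_{i-1}s_i$ is the composite of the arrows $p_{i-1}(s_is_i^*)$ and $s_i$;
\item[(iii)] if $s_i$ is a projection, then $p_{i-1}s_i=p_{i-1}p_i$.
\end{itemize}
\end{lemma}

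\begin{proof}
Put $x_i=p_0s_1\cdots s_i$. Then $x_k=x$, so $x_ix_i^*=p_0$ for all $i$. Since $p_i=x_i^*x_i$ and $p_{i-1}s_i=x_{i-1}^*x_i$, the first assertion follows. Part (i) is clear. Part (ii) holds because comparable projections in $J$ are equal, and (iii) holds because $p_{i-1}s_i$ is then idempotent.
\end{proof}

Part (iii) gives the following case of a lemma of FitzGerald \cite{Fitz}:
\begin{equation}\label{eq:fitz}
J\cap\E(S)\sub\la P(J)\ra.
\end{equation}

\subsection{Categories of partitions}

Let $\cP(m,n)$ be the set of partitions of a row of $m$ upper points and a row of $n$ lower points. The product $\alpha\beta$ is formed by stacking $\alpha$ above $\beta$ and discarding floating components. The tensor product $\alpha\otimes\beta$ is formed by juxtaposition, and $\alpha^*$ by interchanging the rows. We write $\rk(\alpha)$ for the number of blocks meeting both rows, and $1_n$ for the identity of $\cP(n,n)$.

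A \emph{category of partitions} $\C$ is a family of subsets $\C(m,n)\sub\cP(m,n)$ that is closed under these operations, and contains $1_1$ and the one-block element of $\cP(0,2)$. Each $\C_n=\C(n,n)$ is a regular $*$-monoid. It contains the Temperley--Lieb generators $\tau_i$, with blocks $\{i,i+1\}$ in both rows and vertical strands elsewhere. The ideal generated by $\tau_1$ is
\[
K_n=\C(n,n-2)\,\C(n-2,n).
\]

We use the word notation of \cite{RW}. Label the blocks of $\alpha$ by distinct letters, so that its rows read $u$ and $v$. Its \emph{boundary word} is $u\bar v$, where the bar denotes reversal. Whether $\alpha\in\C$ depends only on this word, so we may speak of the words of $\C$. They are closed under rotation, reversal and \emph{capping}, which deletes two adjacent letters and identifies their remaining occurrences. A \emph{spur} is a factor $xx$; capping it simply deletes it.

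The \emph{charge} of a letter in a word is its number of occurrences in odd positions, minus its number in even positions. A word of even length is \emph{balanced} if each repeated letter has charge $0$. We need the following categories.
\begin{itemize}
\item $\cP$, $\PB$ and $\B$ consist of all partitions, those with blocks of size at most $2$, and those with blocks of size $2$. Their planar parts are $\PP$, $\M$ and $\cJ$.
\item $\cH$ consists of the partitions whose blocks have even size.
\item $\B\bal$, $\PB\bal$, $\M\bal$ and $\cH\bal$ consist of the balanced words of $\B$, $\PB$, $\M$ and $\cH$. Thus $\B_n\bal$ is a walled Brauer monoid.
\item $\F$ consists of the words that become empty on repeatedly deleting spurs. These are the words that are trivial in the free product of groups of order $2$ generated by the letters. A word with no spur is \emph{reduced}.
\item $\T_k$ is generated by $\pi_k=(a_1\cdots a_ka_k\cdots a_1)^2$, and $\T_\infty=\bigcup_k\T_k$. These lie in $\F$, and $\T_1$ is the planar part of $\cH$.
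\end{itemize}
The \emph{even part} of $\C$ consists of its words of even length, and has the same monoids $\C_n$. A category is \emph{hyperoctahedral} if it contains $aaaa$ but not $ab$. By capping, its words then have even length, and no letter occurs in them exactly once. We quote the classification from \cite{BS,BCS,Weber,RW1,RW}.

\begin{thm}\label{thm:class}
\begin{itemize}
\item[(i)] There are thirteen non-hyperoctahedral categories: $\cJ,\B\bal,\B,\M\bal,\PB\bal$, and $\M,\PB,\PP,\cP$ together with their even parts.
\item[(ii)] A hyperoctahedral category containing $aabaab$ is closed under identifying letters, and so contains $\F$. Such a category is called \emph{group-theoretical}.
\item[(iii)] The remaining hyperoctahedral categories are $\T_1\subsetneq\T_2\subsetneq\cdots\subsetneq\T_\infty$.
\item[(iv)] A hyperoctahedral category containing $abcabc$ contains $\cH\bal$. One containing $abab$ equals $\cH$.
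\end{itemize}
\end{thm}

We call $\C$ \emph{tame} if it is one of the thirteen categories in (i), or one of $\T_1,\T_2,\F,\cH\bal,\cH$. The next lemma is a geometric form of part of the analysis in \cite{RW}.

\begin{lemma}\label{lem:tree}
Let $1\le k\le\infty$. Each word of $\T_k$ is a closed walk in a tree whose edges are the letters of the word. If the walk visits vertices $x,y,x,y$ in this cyclic order, then $x$ and $y$ are at distance at most $k$.
\end{lemma}

\begin{proof}
The word traces a closed walk in the Cayley tree of the free product. Suppose two of the edges traversed have the same label, and choose a closest such pair. The geodesic through them reads $ava$, where $v$ is non-empty and $av$ has distinct letters. Deleting spurs and rotating gives $aa\,v\,aa\,\bar v\in\T_k$. If $|v|\ge2$, then capping the second $a$ with the first letter of $v$ gives a rotation of a word of the same form with $v$ shorter. Hence $aabaab\in\T_k$, a contradiction.

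For the second assertion, let $d$ be the distance from $x$ to $y$. Deleting spurs turns the four segments into geodesics and gives $\pi_d\in\T_k$. So $d\le k$.
\end{proof}

\subsection{Marked words}

A \emph{marked word} is a word in which some of the letters are declared marked. The names of unmarked letters are immaterial. If $u$ and $v$ have the same marked letters, let $[u|v]$ be the partition with rows $u$ and $v$, where the unmarked letters of $u$ are distinct from those of $v$. Every partition has this form, and
\[
[u|v][v|w]=[u|w],\qquad [u|v]^*=[v|u].
\]
The projections are the elements $[u]=[u|u]$. We have $[u]\le[v]$ if and only if $u$ arises from $v$ by identifying some marked letters with each other, and unmarking some; compare \cite{FW}. So $p<q$ implies $\rk(p)<\rk(q)$. Consequently, if $\rk(\alpha\beta)=\rk(\alpha)$, then $\alpha\beta$ and $\alpha$ have the same upper marked word. Also, comparable $\gJ$-classes with the same value of $\rk$ are equal.

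Fix $\C$. Write $u\sim v$ if $[u|v]\in\C$, and $u\approx v$ if $|u|=|v|=n$ and $[u|v]\in\E(\C_n)$. These are equivalences on the \emph{admissible} words, those with $[u]\in\C$. An element $[u|v]\in\C_n$ belongs to $K_n$ if and only if $u\sim u'$ for some $u'$ of length $n-2$.

Both relations may be used as rewriting rules. Suppose $u\sim v$, and that $w=s\tilde ut$ is admissible, where $\tilde u$ arises from $u$ by substituting letters for letters. Form $\tilde v$ by the same substitution on the marked letters of $v$, keeping its unmarked letters new. If $s\tilde vt$ still contains all marked letters of $w$, then
\[
[w|s\tilde vt]=[w]\,(1_{|s|}\otimes[u|v]\otimes1_{|t|}).
\]
So $w\sim s\tilde vt$, and $w\approx s\tilde vt$ if $u\approx v$.

The symbol $\sq$ stands for a spur on a new unmarked letter. Since $[x\sq|\sq x]=\tau_2\tau_1$, we may move $\sq$ freely within a $\approx$-class. Call an admissible word $w$ \emph{reducible} if $w\approx w'\sq$ for some $w'$, and \emph{irreducible} otherwise. By induction, $w\approx w_0\sq^k$ for some irreducible $w_0$ and some $k\ge0$.

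\begin{lemma}\label{lem:red}
An admissible word $w$ is reducible if it has a repeated unmarked letter, two adjacent unmarked letters, or a spur whose letter also occurs elsewhere.
\end{lemma}

\begin{proof}
In the first case let positions $i,i+1$ include an occurrence of the repeated letter. In the other cases let them be the two adjacent positions. Then $\rk([w]\tau_i)=\rk([w])$, so $[w]\tau_i$ has the form $[w|s\sq t]$.
\end{proof}

\section{The rank of a finite regular $*$-semigroup}\label{sec:rank}

In this section $S$ is any finite regular $*$-semigroup. Fix a $\gJ$-class $J$, put $P=P(J)$, and let $U$ be the union of the $\gJ$-classes strictly above $J$. We attach two invariants to $J$.

Let $J_0$ be the subgroupoid of $J$ generated by the arrows $ps\in J$ with $p\in P$ and $s\in P\cup U$. Let $C_1,\ldots,C_c\sub P$ be its components, and choose $q_i\in C_i$. Let $H_i$ be the vertex group of $J_0$ at $q_i$, and $G$ the vertex group of $J$ at $q_1$. Let $d$ be least such that, for some arrows $g_i\colon q_1\to q_i$ with $g_1=q_1$, the group $G$ is generated by the subgroups $g_iH_ig_i^*$ and $d$ further elements. Put
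\[
\sigma(J)=c-1+d.
\]
This is the least size of a set $B\sub J$ such that $J_0\cup B$ generates $J$ as a groupoid. Indeed, $g_2,\ldots,g_c$ and the $d$ further elements form such a set. Conversely, some $c-1$ members of any such $B$ join the components into a tree, and together with $J_0$ they provide arrows $g_i$. Each remaining member then contributes one more generator of $G$. In particular, $d$ does not depend on the $q_i$, and $\sigma(J)=0$ if and only if $J_0=J$.

Next, form the digraph on $P$ with an arc $p\to u^*pu$ whenever $u\in U$ and $pu\in J$. A \emph{source} is a strong component that is entered by no arc from outside, and contains no element of $\la U\ra$. Each source lies in a single $C_i$. Let $\nu_i$ be the number of sources in $C_i$, and put $\nu(J)=\sum_i\nu_i$.

\begin{thm}\label{thm:rank}
For any finite regular $*$-semigroup $S$ we have $\rank(S)=\sum_J\rho(J)$, where
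\[
\rho(J)=\begin{cases}\nu(J)&\text{if $\sigma(J)=0$,}\\[1mm] \max\big(\sigma(J),\ \sum_{i=1}^c\max(\nu_i,1)\big)&\text{if $\sigma(J)>0$.}\end{cases}
\]
\end{thm}

\begin{proof}
By downward induction on the $\gJ$-order, $A$ generates $S$ if and only if $J\sub\la U\cup(A\cap J)\ra$ for each $J$. So we must show that $\rho(J)$ is the least size of a set $B\sub J$ with $J\sub\la U\cup B\ra$.

Let $B$ be such a set. Take $p$ in a source, write $p=s_1\cdots s_k$ over $U\cup B$, and apply Lemma~\ref{lem:path}. As $p\notin\la U\ra$, there is a last factor $s_j\in B$. Then $s_j^*s_j=p_j\to p_{j+1}\to\cdots\to p_k=p$ is a path in the digraph, so $s_j^*s_j$ lies in the source. Thus every source contains the end point of an arrow of $B$, and $|B|\ge\nu(J)$.

By Lemma \ref{lem:path}(ii), every arrow of $J$ is a composite of arrows of $J_0\cup B$. Hence $|B|\ge\sigma(J)$. If $\sigma(J)>0$, then each $C_i$ contains the end point of an arrow of $B$. For $c=1$ this is because $B\ne\emptyset$, and for $c\ge2$ it is because some arrow must enter $C_i$. Therefore $|B|\ge\rho(J)$.

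For the upper bound, let $R$ contain one projection from each source. Every vertex of the digraph is reachable from $R$ or from an element of $\la U\ra$. Since $U^*=U$, it follows that $P\sub\la U\cup R\ra$, and so $J_0\sub\la U\cup R\ra$. If $\sigma(J)=0$, we take $B=R$.

Otherwise, put $N=\rho(J)$. Choose a list $q_1,\ldots,q_N\in P$, with repetitions allowed, that includes $R$ and has $q_i\in C_i$ for $i\le c$. Since $N-c+1\ge d$, there are arrows $g_1,\ldots,g_c$ as above, and $h_c,\ldots,h_N\in G$ that generate $G$ together with the $g_iH_ig_i^*$. For $i>c$, let $g_i\colon q_1\to q_i$ be the composite of some $g_j$ with $j\le c$ and an arrow of $J_0$. Let $B$ consist of the arrows
\[
g_i^*g_{i+1}\quad(i<c),\qquad g_c^*h_c,\qquad g_i^*h_ig_i\quad(i>c).
\]
The first $c$ of these form a directed cycle, and the others are loops. As the vertex groups are finite, $\la B\ra$ contains every $q_i$ and the inverse of every member of $B$. So $\la U\cup B\ra$ contains $R$, hence $J_0$, and hence the groupoid generated by $J_0\cup B$. This groupoid contains all the $g_i$ and $h_i$, so it is $J$.
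\end{proof}

\begin{cor}\label{cor:idrank}
If a finite regular $*$-semigroup $S$ is idempotent-generated, then
\[
\rank(S)=\idrank(S)=\sum_J\nu(J),
\]
and $S$ has a generating set of this size consisting of projections.
\end{cor}

\begin{proof}
By \eqref{eq:fitz} and Lemma \ref{lem:path}, $J_0=J$ for every $J$. So the union of the sets $R$ in the last proof is a generating set of minimum size.
\end{proof}

\begin{rem}
Consider the singular ideal of $\PB_n$, with $n\ge4$. Its top class has $c=\nu=n$ and $d=2$, so it contributes $n+1$. In the next class $\sigma=0$, and the sources are the $\binom n2$ Brauer projections. The lower classes contribute nothing. This is the value $1+\binom{n+1}2$ of \cite[Proposition 3.15]{DEG}.
\end{rem}

\section{The tame categories}\label{sec:tame}

In this section we prove \eqref{eq:main} for the tame categories. The monoids $\cP_n$, $\PP_n$ and $\M_n$ will be covered by citation. Until Theorem \ref{thm:tame}, we therefore assume that $\C$ is one of
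\begin{equation}\label{eq:list}
\cJ,\ \M\bal,\qquad \B,\ \B\bal,\ \PB\bal,\ \text{the even part of }\PB,\qquad \cH,\ \cH\bal,\ \F,\qquad \T_1,\ \T_2.
\end{equation}
So $u\sim v$ implies $|u|\equiv|v|\pmod2$. In the balanced categories it also implies that each marked letter has the same charge in $u$ as in $v$. We first show that one spare $\sq$ is enough to carry out the basic rearrangements by idempotents.

\begin{lemma}\label{lem:rules}
In the following, all named letters are marked.
\begin{itemize}
\item[(i)] Suppose $\C\supseteq\B$ (respectively, $\C\supseteq\B\bal$). If $v$ is obtained from an admissible word $u$ by a permutation (respectively, a parity-preserving permutation) of positions, then $u\sq\approx v\sq$.
\item[(ii)] In $\F$ we have $aab\sq\approx baa\sq$. In $\T_2$ we have $aabb\sq\approx bbaa\sq$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By rewriting, we may assume that $u$ consists of distinct marked letters. Let $w$ consist of these letters and one unmarked pair. Form $w'$ by exchanging a marked letter with one end of the pair, the two positions having the same parity in the balanced case. Then $[w][w']=[w|w']$, so $w\approx w'$. Three such exchanges transpose two marked letters and restore the pair. Since $\sq$ has one end of each parity, we obtain all the required transpositions.

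(ii) The word $aabaa$ is admissible in $\F$. The word $aabbaa$ is admissible in $\T_2$, since $a\sim aaa$ and $aabb\sim bbaa$. In each word, either spur $aa$ may be replaced by $\sq$, by multiplying by the corresponding $\tau_i$. Comparing the two results gives the claim.
\end{proof}

\begin{lemma}\label{lem:irr}
If $u\sim v$ are irreducible, then $|u|=|v|$ and $u\sq\approx v\sq$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:red}, the unmarked letters of an irreducible word are singletons, no two of them adjacent. In the hyperoctahedral cases there are therefore none.

\case1 Suppose $\C=\cJ$ or $\M\bal$. The marked letters occur in the same order in $u$ and $v$, in positions of the same parity. Each gap before, between or after them has length $0$ or $1$, and is thus determined by parity. So $u=v$.

\case2 Suppose $\C$ is in the second group of \eqref{eq:list}. If $u$ has two singletons, of opposite parity in the balanced case, we may join them into an unmarked pair. The resulting word $u'$ satisfies $[u][u']=[u|u']$, and is reducible. So no such singletons exist. It follows that $|u|$ is the least length of its parity that can accommodate the marked letters, in positions of the prescribed parity in the balanced case. The same holds for $v$. So $v$ is a permutation of $u$ as in Lemma \ref{lem:rules}(i).

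\case3 Suppose $\C=\cH$, $\cH\bal$ or $\F$. Let $u'$ be obtained by changing two occurrences of a letter $x$ of $u$ to a new unmarked letter. If $x$ also occurs elsewhere and $u'$ is admissible, then $[u][u']=[u|u']$, and $u$ is reducible. So this never happens.

In $\cH$, it follows that each letter occurs once or twice, and the parity of its multiplicity is the same in $u$ and $v$. In $\cH\bal$, each letter occurs in positions of one parity only, or exactly once in each parity, so these numbers are determined by its charge. In both cases Lemma \ref{lem:rules}(i) applies.

In $\F$, the words $u$ and $v$ have the same reduced form $g$. A reduction of $u$ to $g$ cancels positions in pairs, and relabelling such a pair gives an admissible word. So the letter of a cancelled pair occurs nowhere else. Thus, if $z_1,\ldots,z_k$ are the marked letters absent from $g$, then $|u|=|g|+2k$. By Lemma \ref{lem:rules}(ii) we may move the cancelled pairs to the right, innermost first, and then reorder them. This gives $u\sq\approx g\,z_1z_1\cdots z_kz_k\,\sq$, and similarly for $v$.

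\case4 Suppose $\C=\T_k$ with $k\le2$. By Lemma \ref{lem:tree}, $u$ and $v$ are walks between the same vertices $o,o'$ of a tree $T$, and each traverses every edge. By Lemma \ref{lem:red}, the letter of a spur occurs nowhere else. So $u$ turns back only at leaves other than $o,o'$, and it visits each of these exactly once. Hence $u$ is the concatenation of geodesics
\[
o\to\ell_1\to\cdots\to\ell_j\to o'
\]
for some ordering $\ell_1,\ldots,\ell_j$ of these leaves, and the same is true of $v$.

If two leaves $\ell,\ell'$ occur in opposite orders in $u$ and $v$, then $u\bar v$ visits $\ell,\ell',\ell,\ell'$. By Lemma~\ref{lem:tree}, $k=2$ and the two leaves have a common neighbour. We can therefore pass from $u$ to $v$ by repeatedly exchanging consecutive leaves with a common neighbour. Each exchange is a move $aabb\to bbaa$, so Lemma \ref{lem:rules}(ii) completes the proof.
\end{proof}

\begin{cor}\label{cor:IG}
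If $J\sub K_n$ is a $\gJ$-class, then $J\sub\la P(J)\ra$.
\end{cor}

\begin{proof}
Let $[u|v]\in J$, and write $u\approx u_0\sq^k$ and $v\approx v_0\sq^l$ with $u_0,v_0$ irreducible. Then $u_0\sim v_0$, so $k=l$. Since $u$ is equivalent to a word of length $n-2$, Lemma \ref{lem:irr} also gives $|u_0|\le n-2$, so $k\ge1$. Hence $u\approx v$, by the same lemma. Now apply \eqref{eq:fitz}.
\end{proof}

The next lemma will allow us to produce a projection from the $\gJ$-class of a projection covering it.

\begin{lemma}\label{lem:cover}
Let $w$ be irreducible, and let $p<[w]$ be a projection of $\C$. Then there are words $w_1,w_2\sim w$ of length $|w|+2$ such that $\gamma=[w|w_1][w_2|w]$ satisfies $\gamma p=p$ and $\rk(\gamma)<\rk([w])$.
\end{lemma}

\begin{proof}
The conclusion holds in each of the following situations.
\begin{itemize}
\item[(a)] We have $w=s\,ab\,t$ with $a,b$ marked and possibly equal, and these positions $i,i+1$ form a block of $p$. Take $w_1=s\,ab\sq\,t$ and $w_2=s\,\sq ab\,t$, so that $\gamma=[w]\tau_i[w]$.
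\item[(b)] We have $w=s\,a\,t$ with $a$ marked, and this position is a singleton block of $p$. Take $w_1=s\,axy\,t$ and $w_2=s\,xya\,t$, with $x,y$ new unmarked letters. Then $\gamma$ is $[w]$ with $a$ unmarked.
\item[(c)] The word $w=st$ is fully marked, $p$ identifies two distinct letters $a,b$, and $s\,aa\,t\sim w\sim s\,bb\,t$. Take these words as $w_1,w_2$. Then $\gamma$ is $[w]$ with $a,b$ identified.
\end{itemize}
It also suffices to reach one of these situations after replacing $w$ by a word $w'\sim w$ of the same length, and $p$ by $[w'|w]\,p\,[w|w']$.

\case1 Suppose blocks have size at most $2$, and (b) does not apply. Then $p$ has an upper block $\{i<j\}$ whose positions are marked in $w$. In the non-planar categories, a permutation in $\C$ makes them adjacent, and (a) applies. In $\cJ$ and $\M\bal$, choose the block with $j-i$ least. By planarity, only unmarked singletons of $w$ lie between $i$ and $j$. There is at most one of these, and $j-i$ is odd. So $j=i+1$, and (a) applies.

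\case2 Suppose $\C=\cH$, $\cH\bal$ or $\F$. If $p$ identifies two letters, then (c) applies with $t$ empty. Otherwise $p$ unmarks some letter $z$. This letter has even multiplicity, has charge $0$, or is absent from the reduced form of $w$, respectively. By Case 3 of Lemma \ref{lem:irr}, $w$ is equivalent to a word $w''zz$ of the same length, with $z$ absent from $w''$. So (a) applies.

\case3 Suppose $\C=\T_k$ with $k\le2$, and (a) does not apply. Recall that $w$ is a walk covering a tree $T$, and that the letter of any spur of $w$ occurs nowhere else in $w$. The boundary word of $p$ is a closed walk in a tree $T_p$.

Suppose first that $p$ identifies no letters, so that $T\sub T_p$ and $p$ unmarks some $z$. The lower half of the closed walk does not cross $z$, so it never visits one side of $z$. A leaf of $T$ on that side gives a spur of $w$ that is a block of $p$. Then (a) applies, contrary to assumption.

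So $p$ identifies some letters. Write $w=s\,avb\,t$, where $a\ne b$ are identified by $p$ and $v$ is as short as possible. Then $p$ identifies no two distinct letters of $av$, and $v$ contains neither $a$ nor $b$. In $T_p$, the factor $avb$ starts at some vertex $x$, crosses an edge, stays on the far side, and crosses back. So $v$ is a closed walk in $T_p$, and hence also in $T$.

Suppose $v$ is non-empty, and let $y$ be a vertex of $T_p$ that it visits at the greatest distance $h$ from its starting point. There is a spur $zz$ at $y$, and $z$ occurs nowhere else in $w$. This spur is not a block of $p$. So the corresponding edge of $T_p$ is crossed again, necessarily outside the factor $avb$. The closed walk thus visits $x,y,x,y$, and Lemma \ref{lem:tree} gives $h+1\le k$. Hence $k=2$ and $v=c_1c_1\cdots c_jc_j$.

Whether or not $v$ is empty, the rules $a\sim aaa$ and $aacc\sim ccaa$ (the latter needed only for $k=2$) now give $s\,av\,aa\,b\,t\sim w\sim s\,av\,bb\,b\,t$. So (c) applies.
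\end{proof}

\begin{thm}\label{thm:tame}
Let $\C$ be tame, and let $I\sub K_n$ be an ideal of $\C_n$. Then
\[
\rank(I)=\rank(\E(I))=\idrank(\E(I))=\mu(I).
\]
Unless $\C$ is $\M$ or its even part, $I$ is generated by its maximal projections.
\end{thm}

\begin{proof}
Suppose first that $\C$ is in the list \eqref{eq:list}. Let $p\in P(I)$ be non-maximal, and let $q=[u]\in I$ be a projection covering it. As in Corollary \ref{cor:IG}, $u\approx w\sq^k$ with $w$ irreducible and $k\ge1$. Put $\beta=[u|w]$, and apply Lemma \ref{lem:cover} to $\beta^*p\beta<[w]$. The element
\[
x=\beta\gamma\beta^*=[u|w_1\sq^{k-1}]\,[w_2\sq^{k-1}|u]
\]
is a product of two members of the $\gJ$-class $J_q$ of $q$. It satisfies $xp=p$, $qx=x$ and $\rk(x)<\rk(q)$. So $p\le xx^*<q$, which forces $p=xx^*$. By Corollary \ref{cor:IG}, $p\in\la P(J_q)\ra$. Downward induction on $\rk(p)$ shows that the maximal projections generate $P(I)$, and so they generate $I$, by Corollary \ref{cor:IG} again. The equalities now follow from \eqref{eq:max}.

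By \cite{EG}, each proper ideal of $\cP_n$ or $\cJ_n$ is generated by the projections of its top $\gJ$-class. Since $\PP_n\cong\cJ_{2n}$ \cite{HR}, this deals with $\cP$, $\PP$ and their even parts.

For $I=I_r(\M_n)$, Theorems 4.12 and 4.16 of \cite{DEG} show that the three ranks are equal. Their value is the number of projections that have $r$ transversals, or have $r-1$ transversals and no unnested singleton. All these projections are maximal in $I$, since only an unnested singleton can be marked without violating planarity. As $\rank(I)\ge\mu(I)$, the common value is $\mu(I)$.
\end{proof}

The following description extends the one given in \cite{EG} for the partition, Brauer and Jones monoids.

\begin{cor}\label{cor:count}
Let $\C$ be tame, other than $\M$ and its even part, and let $I\sub K_n$ be an ideal. Then $A\sub I$ is a generating set of minimum size if and only if $a\mapsto aa^*$ and $a\mapsto a^*a$ are both bijections from $A$ to the set of maximal projections of $I$. The number of such sets is
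\[
\prod_{J\sub I}\mu_J!\,|G_J|^{\mu_J},
\]
where $G_J$ is a maximal subgroup of $J$, and $\mu_J$ is the number of maximal projections of $I$ in $J$.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq:max}. Conversely, such a set $A$ is a union of directed cycles passing through all the maximal projections. A power of the product around a cycle is the projection at which it starts, so $\la A\ra=I$. To specify $A\cap J$ we choose a permutation of $\mu_J$ objects, and then one of $|G_J|$ arrows for each object.
\end{proof}

\begin{rem}\label{rem:Motzkin}
The argument adapts to $I_r(\M_n)$, for $1\le r\le n-2$. Put $N=m(n,r)$ and $N'=m'(n,r-1)$. A set $A$ as in Corollary \ref{cor:count} generates a $*$-closed subsemigroup containing $\E(I_r)$. By \cite[Theorem 4.16]{DEG}, the elements of $\E(I_r)$ in the top class form a groupoid with one main component and $s=\binom{r+1}{n-r}$ isolated objects. The latter are the partial identities whose domains omit no two consecutive points. By \cite[Lemma 4.11]{DEG}, $A$ therefore generates $I_r$ if and only if each of its cycles in the top class meets the main component. Inserting the isolated objects into cycles one at a time, we find that there are $(N-s)\,(N-1)!\,N'!$ generating sets of minimum size.
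\end{rem}

\section{The remaining categories}\label{sec:wild}

We now show that Theorem \ref{thm:tame} cannot be extended to any further category. Until Theorem \ref{thm:main}, $\C$ is a category that is not tame. In particular, it is hyperoctahedral.

Let $w$ be fully marked. We say that $u$ \emph{refines} $w$ if $w$ arises from $u$ by identifying letters, in such a way that each letter of $w$ comes from at least one marked letter of $u$. This holds if and only if $\rk([w][u])=\rk([w])$. Call $w$ \emph{rigid} if $[w]\in K_{|w|}$, and $[w]$ is the only projection $[u]\in K_{|w|}$ for which $u$ refines $w$. Then $[w]$ is maximal in $K_{|w|}$, and has no friend.

\begin{lemma}\label{lem:rigid}
There is a rigid word.
\end{lemma}

\begin{proof}
In each case we give fully marked words $w\sim g$ with $|g|=|w|-2$. We then suppose that $u$ refines $w$ and that $u\sim u'$ with $|u'|=|w|-2$, and show that $u=w$.

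\case1 Suppose $\C\sub\F$. By Theorem \ref{thm:class}, $\C=\T_k$ with $3\le k\le\infty$. Take
\[
w=b\,cc\,b\,aa\,b,\qquad g=aa\,b\,cc,
\]
so that $w\bar g$ is a rotation of $\pi_3$. An unmarked letter of $u$ would have to occupy exactly two of the three positions of $b$. As an edge of the tree, it would not be crossed by $u'$, so the letters between its occurrences would also be unmarked. These include all the positions of $a$ or of $c$, which is impossible. So $u$ is fully marked.

If every letter occurs at most twice in $u$, then it occurs at least as often in $u'$, since it occurs in $u'$ and has even multiplicity in $u\bar u'$. This contradicts $|u'|<|u|$. So the three positions of $b$ carry the same letter of $u$. The two factors between them are closed walks of length $2$, and hence $u=w$.

\case2 Suppose $abcabc\in\C$. Then $\C\supsetneq\cH\bal$, so we may choose an unbalanced word $\omega\in\C$ of least length $2m$. Capping two adjacent letters gives a balanced word. It follows that $\omega$ has no spur, and that any letter of non-zero charge belongs to every adjacent pair. The charges sum to $0$, so there are at least two such letters. Thus every unbalanced word of length $2m$ in $\C$ has the form $(ab)^m$. As $\C\ne\cH$, we have $m\ge3$.

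Write $\omega=w\bar g$ with $|w|=m+1$. Both $w$ and $g$ contain $a$ and $b$. Each letter of $u$ occupies positions of a single parity, so the absolute values of the charges in $u$ sum to $m+1$. Since $|u'|=m-1$, the word $u\bar u'$ is unbalanced. It therefore has only two letters, and $u=w$.

\case3 Suppose $\C\not\sub\F$ and $abcabc\notin\C$. Choose $\omega\in\C\setminus\F$ of least length $2m$ and, subject to this, with the greatest number $L$ of letters. Then $m\ge2$, and every rotation of $\omega$ is reduced. In what follows, factors of $\omega$ are read cyclically.

Every factor of length $m$ contains all $L$ letters. Indeed, suppose such a factor $v$ omits $y$. Cap an occurrence of $y$ with a neighbour in the complementary factor. This gives $vv'\in\C$ with $|v'|=m-2$. As $v$ is reduced, $vv'\notin\F$, contradicting minimality.

Suppose every factor of length $m-1$ omits a letter. By the last paragraph, this letter both precedes and follows the factor. Hence $\omega=(x_1\cdots x_m)^2$ with the $x_i$ distinct. If $m\le3$, then $abcabc\in\C$. If $m\ge4$, capping both copies of $x_1x_2$ gives the shorter word $(x_3\cdots x_m)^2\in\C\setminus\F$. Both are impossible.

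So, after a rotation, $\omega=w\bar g$, where $|w|=m+1$ and both $w$ and $g$ contain all $L$ letters. Since $u$ refines $w$, it is reduced. So $u\bar u'$ is a word of length $2m$ in $\C\setminus\F$. It has at most $L$ letters, and hence $u=w$.
\end{proof}

\begin{prop}\label{prop:failE}
Let $w$ be rigid of length $n$. Then $K_n$ is not idempotent-generated. Moreover, the ideal $I\sub K_{n+2}$ generated by $q=[w]\otimes1_2$ satisfies $\rank(\E(I))>\mu(I)$.
\end{prop}

\begin{proof}
Let $w\sim g$ with $|g|=n-2$, and put $\alpha=[w|g\sq]\in K_n$. Suppose $\alpha=e_1\cdots e_k$ with $e_i\in P(K_n)$. Then $\alpha=[w]e_1\cdots e_k$ and $\rk(\alpha)=\rk([w])$. Rigidity gives $e_i=[w]$ for $i=1,\ldots,k$ in turn. But $\alpha\ne[w]$, which proves the first assertion.

Now put $p=[w\,zz]<q$, with $z$ a new marked letter. We claim that if $e\in P(I)$ and $\rk(pe)=\rk(p)$, then $e\in\{p,q\}$. Since singleton blocks do not occur, $e$ is $[u]\otimes1_2$ or $[u\,zz]$, where $u$ refines $w$. Capping shows that $u$ is admissible. By rigidity, it suffices to show that $[u]\in K_n$.

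If $e=[u]\otimes1_2$, then $\rk(e)\le\rk(q)$ gives $\rk([u])=\rk([w])$. So $[u]\mathrel\gJ[w]$, and $[u]\in K_n$. If $e=[u\,zz]$, then $u\,zz\sim v$ for some $v$ of length $n$. Capping $zz$ gives $u\sim v'$, where $v'$ is $v$ with $z$ unmarked. The letter $z$ must be repeated in $v'$, so $v'$ is reducible, and again $[u]\in K_n$. This proves the claim.

It follows, as in the first paragraph, that in any factorisation of $p$ into projections of $I$, every factor is $p$ or $q$. So some factor is $p$. A set of projections generating $\E(I)$ thus contains the non-maximal projection $p$, as well as all the maximal ones. Corollary \ref{cor:idrank} completes the proof.
\end{proof}

To bound $\rank(I)$ itself we need a different ideal, and the following criterion.

\begin{lemma}\label{lem:obst}
Suppose a $\gJ$-class $J$ of a finite regular $*$-semigroup $S$ contains both maximal and non-maximal projections of $S$, and that none of the maximal ones has a friend. Then $\rank(S)>\mu(S)$.
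\end{lemma}

\begin{proof}
Suppose $A$ is a generating set of size $\mu(S)$. By \eqref{eq:max}, $aa^*$ is maximal for all $a\in A$. Let $x\in J$ be an arrow from a non-maximal to a maximal projection. Write $x=s_1\cdots s_k$ over $A$, and let $p_i$ be the first maximal projection in the sequence of Lemma \ref{lem:path}. Then $p_i=s_i^*s_i$, so $s_i\in J$ and $p_{i-1}(s_is_i^*)\in J$. Thus the non-maximal projection $p_{i-1}$ is a friend of the maximal projection $s_is_i^*$, a contradiction.
\end{proof}

\begin{prop}\label{prop:failR}
For some $n$ there is an ideal $I\sub K_n$ with $\rank(I)>\mu(I)$.
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:obst} in each of two cases.

\case1 Suppose $\C=\T_k$ with $3\le k\le\infty$. Take $w$ and $g$ from Case 1 of Lemma \ref{lem:rigid}, and let $I=K_7$. We show that $[w]$ is the only maximal projection in its $\gJ$-class. This class also contains $[g\sq]$.

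Let $u\sim w$ have length $7$. The edges $a,b,c$ form a path with vertices $x,o,o',y$ in this order, and $u$ is a walk from $o$ to $o'$ that visits $x$ and $y$. If it visits $y$ and later $x$, then $u=w$, since the three geodesics have total length $2+3+2$. Otherwise $u$ is $g$ with one spur inserted.

If this spur is unmarked, or creates three equal consecutive letters, then $[u]$ lies below a planar projection of $K_7$ with five transversals. The only other possibilities are $u=bbaabcc$ and $u=aabccbb$. These lie below $[bbaab\,c_1c_2]$ and $[a_1a_2\,bccbb]$, respectively. Both of these belong to $K_7$, since $bbaab\sim aabbb\sim aab$, and symmetrically.

\case2 Suppose $\C$ is group-theoretical, and hence closed under identifying letters. Let $w$ be rigid, and let $w\sim g$ with $|g|=|w|-2$. Form $W$ by juxtaposing two copies of $w$ on disjoint alphabets, and form $G$ from $g$ in the same way. Put $n=|W|$, so that $W\sim G$ and $|G|=n-4$.

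Let $J$ be the $\gJ$-class of $[W]$, and $J'$ that of $[G\,zz\,\sq]$, with $z$ a new marked letter. Let $I\sub K_n$ be the ideal generated by $J'$. The projection $[G\sq\sq]\in J$ lies below $[G\,zz\,\sq]$. So $J\sub I$, and $J$ contains a non-maximal projection. Since the values of $\rk$ differ by one, $J'$ is the only class of $I$ above $J$.

We first show that any $[u]\in J$ with a friend is non-maximal. Name the marked letters so that $u\sim G$. Suppose $u$ has an unmarked letter $y$, and let $u^+$ be the result of marking it. Identifying two letters in $[u|G\sq]$ gives $u^+\sim G\,yy$. So $[u]<[u^+]\in J'$. Suppose instead that $u$ is fully marked, with friend $[v]$. Then $v$ refines $u$, each letter of $u$ comes from exactly one marked letter of $v$, and $v$ has an unmarked letter $y$. Naming the marked letters accordingly, we have $v\sim u$. Identify each unmarked letter of $v$ other than $y$ with the marked letter prescribed by $u$. This gives a word $v_1\sim u$. Marking $y$, we obtain $[u]<[v_1^+]\in J'$ as before.

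Next, $[W]$ has no friend. Indeed, a friend would refine $W$, and so would have the form $[u_1]\otimes[u_2]$, with each $u_i$ admissible and refining $w$. Counting transversals gives $\rk([u_i])=\rk([w])$. So $[u_i]\mathrel\gJ[w]$, and $[u_i]=[w]$ by rigidity.

It remains to show that $[W]$ is maximal in $I$. Call a marked letter of an admissible word \emph{idle} if the word remains admissible when that letter is unmarked. Idleness is preserved by $\sim$, as we see by multiplying $[u|v]$ on the left by the unmarked version of $[u]$. So the number of idle letters depends only on the $\gJ$-class. This number is greater for $J'$ than for $J$, since $z$ and all idle letters of $G$ are idle in $G\,zz\,\sq$.

Suppose $[W]<[u]\in J'$. Then $W$ arises from the fully marked word $u$ by identifying two letters. If one of these were idle, unmarking it would give a friend of $[W]$. So neither is idle, and every idle letter of $u$ remains idle in $W$. This contradicts the count in the previous paragraph.
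\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
For a category of partitions $\C$, the following are equivalent:
\begin{itemize}
\item[(i)] $\rank(I)=\mu(I)$ for all $n\ge2$ and all ideals $I\sub K_n$ of $\C_n$;
\item[(ii)] $\rank(\E(I))=\mu(I)$ for all such $n$ and $I$;
\item[(iii)] $\idrank(\E(I))=\mu(I)$ for all such $n$ and $I$;
\item[(iv)] $\C$ is one of the thirteen non-hyperoctahedral categories, or one of $\T_1,\T_2,\F,\cH\bal,\cH$.
\end{itemize}
Further, all such ideals are idempotent-generated if and only if $\C$ is one of these eighteen categories, other than the Motzkin category $\M$ and its even part.
\end{thm}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Corollary \ref{cor:idrank}. Theorem \ref{thm:tame} shows that (iv) implies (i) and (ii). The converses follow from Lemma \ref{lem:rigid} and Propositions \ref{prop:failE} and \ref{prop:failR}. The last assertion follows from Theorem \ref{thm:tame} and Proposition \ref{prop:failE}, together with the fact that $I_r(\M_n)$ is not idempotent-generated when $n\ge2$ and $r\ge\lfloor n/2\rfloor$ \cite[Proposition 4.10]{DEG}.
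\end{proof}

\section{Calculated values}\label{sec:values}

Theorem \ref{thm:tame} reduces the calculation of ranks to counting. We illustrate this in three of the new families. For $n=r+2k$ with $k\ge1$, let $K_{n,r}=\C(n,r)\,\C(r,n)$, which is an ideal contained in $K_n$.

\begin{prop}
For $\C=\B\bal$, $\cH$ and $\T_1$, the ideal $K_{n,r}$ is idempotent-generated. Its rank and idempotent rank are, respectively,
\[
\binom{\lceil n/2\rceil}k\binom{\lfloor n/2\rfloor}kk!,\qquad
\frac{n!}{r!}\,[z^n]\big((\sinh z)^re^{\cosh z-1}\big),\qquad
\frac{2r+1}{3k+2r+1}\binom{3k+2r+1}k.
\]
\end{prop}

\begin{proof}
In $\B\bal$, marking the two ends of an unmarked pair as separate letters gives a larger projection. So the maximal projections are those with exactly $k$ unmarked pairs, each joining an odd and an even position. This gives the first formula.

In $\cH$ and $\T_1$, suppose $u$ has $a$ marked blocks of odd size and $b$ of even size. Its irreducible form has length $a+2b$, so $[u]\in K_{n,r}$ if and only if $a+2b\le r$. If $b>0$, we may split the first point off an even marked block. If $b=0$ and $a<r$, we may split the first two points off a marked block of size at least $3$. If there is no such block, we may mark an unmarked block, choosing an unnested one in $\T_1$. Each operation gives a larger projection in $K_{n,r}$. So the maximal projections have $r$ marked blocks, all of odd size, while their unmarked blocks have even size. The second formula follows.

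The generating function $F$ of planar partitions into even blocks satisfies $F=1/(1-z^2F^2)$, so $F=1+z^2F^3$. An odd marked block, with a gap after each of its points, contributes $zF/(1-z^2F^2)=zF^2$. Including the initial gap, we need the coefficient of $z^n$ in $z^rF^{2r+1}$. Lagrange inversion gives the third formula.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{|c|rrrr|}
\hline
$\C\setminus r$&0&2&4&6\\
\hline
$\B\bal$&24&96&72&16\\
$\cH$&379&2500&1176&84\\
$\T_1$&55&130&63&13\\
\hline
\end{tabular}
\caption{Values of $\rank(K_{8,r})=\idrank(K_{8,r})$.}
\end{table}

\end{document}
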